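\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Greatest Common Divisors in Positive Characteristic]{Greatest Common Divisors and Quotients of Linear Recurrences in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

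\begin{abstract}
Vojta's conjecture predicts that, outside a proper closed subset, integral points of a semiabelian variety have small greatest common divisor with a subscheme of codimension at least two. Over a function field of characteristic $p$, this can fail when the semiabelian variety is defined over a finite field. We prove the corrected statement for every such variety: the exceptions lie in finitely many families which, modulo a proper algebraic subgroup, are translates of sums of $r$ Frobenius orbits. Here $r$ is the dimension, and this number is optimal. We deduce the characteristic $p$ form of the theorem of Corvaja and Zannier on integral quotients of linear recurrences, with a sharp bound for the number of exceptional indices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We fix a prime $p$, put $k=\bar{\bF}_p$, and write $\N_0$ for the set of non-negative integers. The letter $X$ stands for a smooth connected curve over $k$, affine or projective, with function field $K$ and smooth completion $\bar X$. By a point of $X$ we mean a closed point.

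Let $G$ be a semiabelian variety over $k$ of dimension $r\geq1$. The group $G(X)$ of morphisms $X\to G$ is the group of integral points of $G$. We embed $G$ in a projective space and let the height $h(P)$ be the degree of $P^*\cO(1)$ on $\bar X$. For a closed subscheme $V\subseteq X\times G$ and $x\in X$, let $m_x(V,P)\in\N_0\cup\{\infty\}$ be the order at $x$ of the ideal of $V$ pulled back along the graph of $P$. Put
$$N(V,P)=\sum_{x\in X}m_x(V,P).$$
If $G=\Gm^r$ and $V$ is given by $f=g=0$, then $N(V,P)$ is the degree of the greatest common divisor of $f(P)$ and $g(P)$ on $X$. We study two problems:
\begin{itemize}
\item[(A)] Given $V$ of codimension at least two and $\epsilon>0$, find the structure of the points $P$ with $N(V,P)>\epsilon h(P)$.
\item[(B)] Given linear recurrences $a(n)$, $b(n)$ and a finitely generated domain $R$, find the structure of the indices $n$ with $a(n)\in b(n)R$.
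\end{itemize}

In characteristic zero, the study of (A) began with the bound of Bugeaud, Corvaja and Zannier \cite{BCZ} for $\gcd(a^n-1,b^n-1)$. Silverman \cite{Sil05} showed that Vojta's conjecture for blow-ups confines the points in (A) to a proper closed subset. For tori over number fields, this was proved by Corvaja and Zannier \cite{CZ05} in dimension two and by Levin \cite{Levin} in general. For function fields we refer to \cite{CZ08,GSW,Gao}, and for entire curves to \cite{NWY}. Problem (B) grew out of the Hadamard quotient theorem of van der Poorten \cite{vdP}. Corvaja and Zannier \cite{CZ02} proved that infinitely many integral values of $a(n)/b(n)$ force this quotient to be a linear recurrence on an arithmetic progression, up to a polynomial denominator.

Much less is known in characteristic $p$. Silverman \cite{Sil04a} showed that, for non-constant monic $a,b\in\bF_q[t]$, the degree of $\gcd(a^n-1,b^n-1)$ has order $n$ infinitely often, even for $n$ prime to $p$. The bound of \cite{CZ13} for $\gcd(u-1,v-1)$ is non-trivial only when the heights are small in terms of $p$. The theorem of Ghioca, Hsia and Tucker \cite{GHT} assumes that $a$ and $b$ are algebraically independent over $\bF_p$. Regarding (B), Dimitrov \cite{Dim} points out that neither the proof in \cite{CZ02} nor the one in \cite{vdP} carries over to characteristic $p$. The special case $b=0$ is covered by Derksen's theorem \cite{Derksen}. The following example, which extends \cite[Example~1]{Sil04a}, shows what any answer to (A) or (B) must allow.

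\begin{example}\label{ex:sharp}
Let $r\geq2$, let $\theta_1,\ldots,\theta_r\in\bF_q$ be distinct, and put $\beta_j=\prod_{l\neq j}(\theta_j-\theta_l)^{-1}$. Take $X=\mathbb A^1\setminus\{\theta_1,\ldots,\theta_r\}$, $G=\Gm^r\subset\mathbb P^r$, and
$$f=(-1)^{r-1}+\sum_j\beta_j\theta_jy_j,\qquad g=\sum_j\beta_jy_j,\qquad P_n=\bigl((t-\theta_j)^n\bigr)_{1\leq j\leq r}.$$
Let $n=Q_1+\cdots+Q_{r-1}-Q_r$, where the $Q_i$ are powers of $q$ with $Q_i\geq q^2Q_{i+1}$. Writing $t_i=t^{Q_i}$, we have $(t-\theta_j)^n=\prod_{i<r}(t_i-\theta_j)/(t_r-\theta_j)$. Lagrange interpolation gives
$$f(P_n)=t_r\,g(P_n),\qquad g(P_n)=\frac{\prod_{i<r}(t_i-t_r)}{\prod_j(t_r-\theta_j)}.$$
For $V=\{f=g=0\}$ we obtain
$$N(V,P_n)=\sum_{i<r}(Q_i-rQ_r)\geq n/2=h(P_n)/2.$$
There are $\gg(\log T)^r$ such $n\leq T$. The corresponding points are Zariski dense in $G_K$, since the tuples $(t_1,\ldots,t_r)$ are dense in $\mathbb A^r_K$ and the rational map sending them to $P_n$ is generically finite.
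\end{example}

A \emph{Frobenius endomorphism} of a semiabelian variety over $k$ is the $q$-power Frobenius of one of its models over a finite field $\bF_q$.

\begin{definition}\label{def:family}
Let $\pi:G\to B$ be a homomorphism onto a non-zero semiabelian variety, let $F$ be a Frobenius endomorphism of $B$, and let $w_0,\ldots,w_\ell\in B(X)$. The set of $P\in G(X)$ such that
$$\pi(P)\in B(k)+w_0+F^{e_1}w_1+\cdots+F^{e_\ell}w_\ell\quad\text{for some }e_1,\ldots,e_\ell\in\N_0$$
is called a Frobenius family of length $\ell$.
\end{definition}

We allow $w_j=0$, so a family of length $\ell$ also has every greater length. Our answer to Problem (A) is part (a) of the next theorem. Part (b) has the same proof and is needed for Problem (B).

\begin{theorem}\label{thm:A}
Let $G$ be a semiabelian variety over $k$ of dimension $r\geq 1$, let $V\subseteq X\times G$ be a closed subscheme, and let $\epsilon>0$.
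\begin{itemize}
\item[(a)] If $V$ has codimension at least two, then $N(V,P)\leq\epsilon h(P)$ for all $P\in G(X)$ outside finitely many Frobenius families of length $r$.
\item[(b)] If $V$ has codimension at least one and $x_0\in X$, then $m_{x_0}(V,P)\leq\epsilon h(P)$ for all $P\in G(X)$ outside finitely many Frobenius families of length $r$.
\end{itemize}
\end{theorem}

For tori we obtain the counterpart of Levin's theorem.

\begin{corollary}\label{cor:torus}
Suppose that $X$ is affine. Let $f,g\in K[y_1,\ldots,y_r]$ be coprime and let $\epsilon>0$. There are finite sets $\Xi\subset\Z^r\setminus\{0\}$ and $\Omega\subset\cO(X)^*$ such that every $u\in(\cO(X)^*)^r$ with
$$\sum_{x\in X}\max\bigl\{0,\min\{\ord_xf(u),\ord_xg(u)\}\bigr\}>\epsilon h(u)$$
satisfies $u^\chi=c\,w_0w_1^{p^{e_1}}\cdots w_r^{p^{e_r}}$ for some $\chi\in\Xi$, $c\in k^*$, $w_j\in\Omega$ and $e_j\in\N_0$.
\end{corollary}

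For multiples of a point on an abelian variety, only supersingular factors can produce infinitely many exceptions.

\begin{corollary}\label{cor:abelian}
Let $G$ be an abelian variety over $k$ with no supersingular elliptic quotient. Let $P\in G(X)$ have non-constant image in every non-zero quotient of $G$. If $V\subset X\times G$ has codimension at least two, then $N(V,nP)=o(n^2)$ as $n\to\infty$.
\end{corollary}

In particular, let $P_1,P_2$ be points of a constant ordinary elliptic curve that are independent, modulo constants, over its endomorphism ring. Then the denominators of $nP_1$ and $nP_2$ have a greatest common divisor of degree $o(n^2)$. For lower bounds of order $n$, see \cite{Sil04b}.

We turn to Problem (B). The characteristic roots of a linear recurrence are always taken to be non-zero, which can be arranged by discarding finitely many terms.

\begin{theorem}\label{thm:B}
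Let $a(n)$ and $b(n)$ be linear recurrences over a field $L$ of characteristic $p$, and let $r$ be the rank of the multiplicative group generated by their characteristic roots. Let $R\subseteq L$ be a finitely generated ring and put $\cN=\{n\in\N_0:a(n)\in b(n)R\}$. There is $M\geq1$ such that, for each $0\leq i<M$, one of the following holds.
\begin{itemize}
\item[(a)] There is a linear recurrence $c(n)$ over $\bar L$ with $a(i+Mn)=b(i+Mn)c(n)$ for all $n\in\N_0$.
\item[(b)] The set $\cN\cap(i+M\N_0)$ is contained in finitely many sets
\begin{equation}\label{eq:pset}
\{c_0+c_1p^{e_1}+\cdots+c_rp^{e_r}:e_1,\ldots,e_r\in\N_0\},\qquad c_j\in\Q.
\end{equation}
In particular, it has $O((\log T)^r)$ elements up to $T$.
\end{itemize}
\end{theorem}

\begin{remark}
In Example~\ref{ex:sharp}, take $a(n)=f(P_n)$, $b(n)=g(P_n)$ and $R=\bF_q[t]$. Alternative (a) holds on no progression, since a homogeneous Laurent polynomial with several terms cannot divide one that has a non-zero constant as a homogeneous component. So the exponent $r$ in Theorem~\ref{thm:B} is optimal for every $p$ and every $r\geq2$. By Lemmas~\ref{lem:count} and~\ref{lem:thin}, the same example shows that the length $r$ in Theorem~\ref{thm:A}(a) is optimal.
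\end{remark}

Unlike the zero sets in \cite{Derksen}, the set $\cN$ need not be $p$-automatic.

\begin{example}
In Example~\ref{ex:sharp}, let $r=q=2$. Put $a(n)=(t^n-1)f(P_n)$ and $b(n)=f(P_n)-tg(P_n)$. For $n=2^i-2^j$ with $i>j\geq1$, the same identities give
$$a(n)/b(n)=(t^{2^i}-t^{2^j})/(t^{2^j}-t).$$
This lies in $\bF_2[t]$ exactly when $j$ divides $i$. The words $1^{i-j}0^j$ with $j\mid i$ do not form a regular language.
\end{example}

Our proof separates the number of intersection points from their multiplicities, as is done for entire curves in \cite{NWY}. The number of points is bounded by an auxiliary form whose values are $p^e$-th powers, in the manner of Stepanov's method. Large multiplicities force a descent under Frobenius, and we show that at most $r$ descents can occur. The argument uses compactness and is not effective.

Section~\ref{sec:descent} develops the descent. Theorem~\ref{thm:A} and its corollaries are proved in Section~\ref{sec:A}, and Theorem~\ref{thm:B} in Section~\ref{sec:B}.

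\section{Frobenius Descent}\label{sec:descent}
From now on $Q$ denotes a power of $p$, and $K^Q$ is the subfield of $Q$-th powers, so that $[K:K^Q]=Q$. Put $G(X)_Q=G(X)\cap G(K^Q)$. We use the following standard facts.
\begin{itemize}
\item[(i)] A morphism $\varphi:X\times G\to B$ satisfies $h(\varphi(P))\ll h(P)+1$. Also $h(P-P')\ll h(P)+h(P')+1$. Indeed, such maps are given by forms on finitely many open sets.
\item[(ii)] The group $\Lambda(G)=G(X)/G(k)$ is free of finite rank, and a set of bounded height has finite image in it. For tori one takes divisors, and for abelian varieties this is part of the Lang--N\'eron theorem. The general case follows from these two and (i).
\item[(iii)] Suppose that $G$, its embedding and a subvariety $Y$ are defined over $\bF_q$, with Frobenius $F$. Then $F^eG(X)=G(X)_{q^e}$, $h(FP)=qh(P)$ and $m_x(X\times Y,FP)=q\,m_x(X\times Y,P)$.
\item[(iv)] If $W_1,\ldots,W_s$ are the reduced irreducible components of $V$, then $m_x(V,P)\leq C\sum_jm_x(W_j,P)$, with $C$ depending only on $V$. This holds because the ideal of $V$ contains a power of the product of their ideals.
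\end{itemize}
Since $F$ is an isogeny, (ii) and (iii) show that each $G(X)_Q$ has finite index in $G(X)$.

Fix a non-principal ultrafilter on $\N_0$. \emph{Almost all $n$} means all $n$ in some set of the ultrafilter, and limits in $n$ are taken along it. For sequences, $x_n\gg y_n$ means that $x_n\geq cy_n$ for some $c>0$ and almost all $n$. A sequence $(P_n)$ in $G(X)$ is \emph{$\ell$-special} if one Frobenius family of length $\ell$ contains almost all $P_n$. By (ii), either $h(P_n)\to\infty$ or $(P_n)$ is $0$-special.

Let $(P_n)$ be any sequence in $G(X)$. For each $Q$, choose $\lambda_Q\in G(X)$ such that
\begin{equation}\label{eq:lambda}
P_n-\lambda_Q\in G(X)_Q\quad\text{for almost all }n.
\end{equation}
Then $\lambda_{Q'}-\lambda_Q\in G(X)_Q$ for $Q'\geq Q$. Points of $G(X)$ act on $X\times G$ by translation.

Given $x\in X$, let $\hat\cO$ be the completion of $\cO_{X,x}$, with maximal ideal $\fm$ and fraction field $\hat K$. A point of $G(X)_Q$ is constant modulo $\fm^Q$. Hence the points $\lambda_Q-\lambda_Q(x)$ converge, as $Q\to\infty$, to a point $\nu_x\in G(\hat\cO)$. It reduces to $0$ modulo $\fm$ and satisfies
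\begin{equation}\label{eq:nu}
\nu_x-\lambda_Q\in G(\hat\cO^Q)\quad\text{for every }Q.
\end{equation}
We also regard $\nu_x$ as an arc $\Spec\hat\cO\to X\times G$.

\begin{lemma}\label{lem:core}
Let $V\subseteq X\times G$ be a closed subscheme. There are a closed subscheme $V_\infty\subseteq V$ and a constant $Q_0$ with the following properties.
\begin{itemize}
\item[(a)] For almost all $n$, we have $m_x(V,P_n)\leq m_x(V_\infty,P_n)+Q_0$ at every $x\in X$.
\item[(b)] If $(x,y)\in V_\infty(k)$, then the arc $y+\nu_x$ lies in $V_\infty$.
\end{itemize}
\end{lemma}

We call $V_\infty$ the \emph{core} of $V$ with respect to $(P_n)$.

\begin{proof}
Say that a closed subscheme of $X\times G$ has \emph{level $Q$} if its ideal is locally generated by sections of $\cO_X^Q\otimes_k\cO_G$. The sheaf $\cO_X$ is locally free over $\cO_X^Q$. At a point $x$ with uniformizer $z$, a basis is $1,z,\ldots,z^{Q-1}$. Thus every closed subscheme $Z$ has a largest closed subscheme $Z^{[Q]}$ of level $Q$. Its ideal is generated by the coordinates $f_i$ in the expansions
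$$f=\sum_{i<Q}z^if_i,\qquad f_i\in\cO_X^Q\otimes_k\cO_G,$$
of the local sections $f$ of the ideal of $Z$. If $P\in G(X)_Q$, each $f_i(P)$ is a $Q$-th power. So $\ord_xf(P)=\min_i(i+\ord_xf_i(P))$, and therefore
\begin{equation}\label{eq:level}
m_x(Z,P)\leq m_x(Z^{[Q]},P)+Q.
\end{equation}

Put $V_Q=\lambda_Q+(V-\lambda_Q)^{[Q]}$. Translation by $G(X)_Q$ preserves level $Q$, so $V_{Q'}\subseteq V_Q$ for $Q'\geq Q$. By noetherianity, all $V_Q$ with $Q\geq Q_0$ are equal for some $Q_0$. Let $V_\infty$ be this subscheme. Part (a) follows from \eqref{eq:lambda} and \eqref{eq:level}.

For (b), let $Q\geq Q_0$. The point $y+\nu_x-\lambda_Q$ belongs to $G(\hat\cO^Q)$, and its reduction lies on $V_\infty-\lambda_Q$, which has level $Q$. The generators of the ideal of this subscheme therefore take values in $\hat\cO^Q\cap\fm\subseteq\fm^Q$ at that point. So the pull-back of the ideal of $V_\infty$ along $y+\nu_x$ lies in $\fm^Q$ for all large $Q$, and is zero.
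\end{proof}

Next we show that each component of a core becomes constant after a quotient and a translation. Descent statements of this type are central to the Mordell--Lang problem in characteristic $p$; see \cite{AV,Hru}.

\begin{lemma}\label{lem:structure}
Let $W\neq X\times G$ be a reduced irreducible component of a core. Then $W$ dominates $X$. Moreover, there are a surjective homomorphism $\pi:G\to B$, a point $\rho\in B(X)$ and an irreducible closed subvariety $Y\subsetneq B$ such that:
\begin{itemize}
\item[(a)] $\pi(w)-\rho(x)\in Y$ for every $(x,w)\in W(k)$;
\item[(b)] $Y$ has finite stabilizer, $\dim Y\leq\dim W-1$, and the codimension of $Y$ in $B$ equals that of $W$ in $X\times G$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $W^\circ$ be the complement in $W$ of the other components. Choose $(x,y)\in W^\circ(k)$ and write $\nu=\nu_x$. By Lemma~\ref{lem:core}(b), the arc $y'+\nu$ lies in $W$ whenever $(x,y')\in W^\circ(k)$. So $W$ dominates $X$, and its non-empty fibres have pure dimension $\dim W-1$.

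Let $Y_0$ be a component of the fibre $W_x$ through $y$, and let $C\subseteq X\times G$ be the Zariski closure of the arc $\nu$. Then $C+y'\subseteq W$ for a dense set of $y'\in Y_0(k)$, and hence $C+Y_0\subseteq W$. Since $C$ dominates $X$, comparing dimensions shows that $C+Y_0$ is dense in $W$.

Let $H$ be the reduced stabilizer of $Y_0$ and let $\pi_0:G\to B=G/H$ be the quotient map. For $(x',c)\in C(k)$, the set $c+Y_0$ is one of the finitely many components of $W_{x'}$. So the image of $C$ in $X\times B$ has finite fibres over $X$. It follows that $\rho_0=\pi_0(\nu)$ is defined over a finite extension $K'\subset\hat K$ of $K$.

Since $\hat K$ is a completion of both $K$ and $K'$, the extension $K'/K$ is separable and $K'\cap\hat K^Q=K'^Q$. By \eqref{eq:nu}, we have $\rho_0-\pi_0\lambda_Q\in B(K'^Q)$. Let $K''$ be a Galois closure of $K'/K$. For $\sigma\in\Gal(K''/K)$ we get
$$\sigma\rho_0-\rho_0\in\bigcap_QB(K''^Q)=B(k).$$
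The group $B(k)$ is torsion, so $\rho=m\rho_0$ lies in $B(K)$ for some $m\geq1$. Put $\pi=m\pi_0$. Then $\rho-\pi\lambda_Q\in B(K^Q)$ for every $Q$.

We check that $\rho$ is regular on $X$. Let $\cO$ be the local ring of any point of $X$, and let $B_0\cong\Gm^s$ be the maximal torus of $B$. The quotient $B/B_0$ is proper, and $B_0$-torsors over a local ring are trivial. Hence
$$B(K)=B(\cO)+B_0(K)\quad\text{and}\quad B(K^Q)=B(\cO^Q)+B_0(K^Q).$$
Thus $B(K)/B(\cO)\cong\Z^s$, and $B(K^Q)$ maps into $Q\Z^s$. The class of $\rho$ is divisible by every $Q$, so $\rho\in B(\cO)$.

Finally, put $Y=\pi(Y_0)$. The identity $\pi(c)=\rho(x')$ holds on the arc $\nu$, and hence for all $(x',c)\in C$. This gives (a), since $C+Y_0$ is dense in $W$. The closed subvariety $\pi_0(Y_0)$ has the same codimension as $Y_0$ and is stabilized by no non-zero point of $B(k)$. As $Y$ is its image under an isogeny, (b) follows.
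\end{proof}

The next lemma ensures that the descent makes progress.

\begin{lemma}\label{lem:descent}
Let $\pi,B,\rho,Y$ be as in Lemma~\ref{lem:structure}. Choose $\bF_q$ over which $B$, its embedding and $Y$ are defined, and let $F$ be the Frobenius. If $(P_n)$ is not $0$-special, then there are $e_n\in\N_0$ and $P'_n\in B(X)$ such that
$$\pi(P_n)-\rho=F^{e_n}P'_n\quad\text{for almost all }n,$$
and the following hold.
\begin{itemize}
\item[(a)] The core of $X\times Y$ with respect to $(P'_n)$ has dimension at most $\dim Y$.
\item[(b)] If $(P'_n)$ is $\ell$-special, then $(P_n)$ is $(\ell+1)$-special.
\end{itemize}
\end{lemma}
\begin{proof}
For almost all $n$ the point $\pi(P_n)-\rho$ is non-constant. We can then take $e_n$ maximal, so that $P'_n\notin B(X)_q$. Let $\lambda'_Q$ and $\nu'_x$ be attached to $(P'_n)$, for some $x\in X$.

If (a) fails, the core contains every point of the irreducible variety $X\times Y$. By Lemma~\ref{lem:core}(b), the closure of the image of $\nu'_x$ in $B$ then stabilizes $Y$. This closure is irreducible and contains $0$, so $\nu'_x=0$. Now \eqref{eq:nu} gives $\lambda'_q\in B(K\cap\hat K^q)=B(K^q)$. By \eqref{eq:lambda}, almost all $P'_n$ lie in $B(X)_q$, a contradiction.

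For (b), let $\pi':B\to B'$, $F'$ and $w_0,\ldots,w_\ell$ define a family containing almost all $P'_n$. Choose $s,s'\geq1$ with $\pi'F^s=F'^{s'}\pi'$. For almost all $n$ we can write $e_n=e+se'_n$, with $0\leq e<s$ fixed. Choose an isogeny $\psi$ of $B$ such that $\psi F^e$ is multiplication by an integer $m\geq1$. Then
$$\pi'\psi\pi(P_n)=\pi'\psi(\rho)+F'^{s'e'_n}\bigl(m\pi'(P'_n)\bigr).$$
So almost all $P_n$ lie in the family defined by $\pi'\psi\pi$, $F'$ and the points $\pi'\psi(\rho)$, $mw_0,\ldots,mw_\ell$.
\end{proof}

As a first consequence we recover a weak form of the theorem of Moosa and Scanlon \cite{MS}, together with the bound on the length that we need. For linear subvarieties of tori, compare \cite{DM}.

\begin{proposition}\label{prop:ML}
Let $0\leq d<\dim G$. If a closed subset $Z\subset X\times G$ of dimension at most $d+1$ contains the graphs of almost all $P_n$, then $(P_n)$ is $d$-special.
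\end{proposition}
\begin{proof}
We use induction on $d$, for all $G$ at once. We may assume that $(P_n)$ is not $0$-special. By Lemma~\ref{lem:core}(a), almost all the graphs lie in the core of $Z$, and hence in one component $W$ of it. Apply Lemmas~\ref{lem:structure} and~\ref{lem:descent} to $W$. Almost all $P'_n$ are non-constant maps into $Y$, so $1\leq\dim Y\leq d$. In particular, the case $d=0$ is settled. By Lemmas~\ref{lem:core}(a) and~\ref{lem:descent}(a), the graphs of almost all $P'_n$ lie in a closed set of dimension at most $\dim Y$. By induction $(P'_n)$ is $(\dim Y-1)$-special, and Lemma~\ref{lem:descent}(b) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:A} and Its Corollaries}\label{sec:A}
\subsection{Counting without multiplicities}
Let $N^{(1)}(V,P)$ be the number of $x\in X$ with $m_x(V,P)>0$.

\begin{proposition}\label{prop:truncated}
Let $\dim V\leq d$ and $h(P_n)\to\infty$. Suppose that no closed subset of $X\times G$ of dimension at most $d+1$ contains the graphs of almost all $P_n$. Then $N^{(1)}(V,P_n)/h(P_n)\to0$.
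\end{proposition}
\begin{proof}
If $V$ does not dominate $X$, then $N^{(1)}(V,P_n)$ is bounded. So assume that it does; then $d\geq1$. Let $Z$ be a minimal closed subset of $G_K$ containing almost all $P_n$. Then $\dim Z\geq d+1$, and each proper closed subset of $Z$ is avoided by almost all $P_n$.

Let $V'$ be the reduced geometric generic fibre of $V$. It has dimension at most $d-1$ and is defined over a finite extension $K_1$ of $K$. For $\lambda\in G(K)$ and $D\geq1$, the restrictions to $V'-\lambda$ of the forms of degree $D$ over $K_1$ span a space of dimension $O(D^{d-1})$, \emph{uniformly in $\lambda$}. Indeed, this dimension is the largest rank of a matrix of values of monomials at points of $V'-\lambda$. It is therefore lower semicontinuous in $\lambda$, and so is bounded by the Hilbert function of the generic translate of $V'$.

Fix $Q$ and put $\lambda=\lambda_Q$. The space just considered has dimension at most $C_1QD^{d-1}$ over $K^Q$. Here and below, the constants $C_i$ do not depend on $Q$, $D$ or $n$. On the other hand, at least $\binom{D+d+1}{d+1}$ monomials of degree $D$ are $K$-linearly independent on $Z-\lambda$. Hence, for some $D\leq C_2\sqrt Q$, there is a form $\Phi$ of degree $D$ \emph{with coefficients in $K^Q$} that vanishes on $V'-\lambda$ but not on $Z-\lambda$.

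For almost all $n$, the point $P_n-\lambda$ lies in $G(X)_Q$ and $\Phi(P_n-\lambda)\neq0$. There is a finite set $\Sigma\subset X$, independent of $n$, outside which the coefficients of $\Phi$ are regular and $\Phi$ vanishes at all points of $V-\lambda$. Let $x\notin\Sigma$ satisfy $m_x(V,P_n)>0$. Choose homogeneous coordinates for $P_n-\lambda$ in $\cO_{X,x}^Q$, one of them a unit. The value of $\Phi$ is then a $Q$-th power that vanishes at $x$, so it vanishes there to order at least $Q$.

Now $\Phi(P_n-\lambda)$ is a non-zero rational section of $(P_n-\lambda)^*\cO(D)$ on $\bar X$. Its poles are bounded by those of the coefficients of $\Phi$. Using (i), we obtain
$$Q\,N^{(1)}(V,P_n)\leq D\,h(P_n-\lambda)+O_Q(1)\leq C_3\sqrt Q\,h(P_n)+O_Q(1).$$
So the limit in question is at most $C_3/\sqrt Q$, and $Q$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We treat the two parts together. For part (a), put $\eta=0$ and $N_*=N$. For part (b), put $\eta=1$ and $N_*=m_{x_0}$. The empty set has dimension $-1$.

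\begin{lemma}\label{lem:dichotomy}
Let $0\leq d<\dim G$ and $\dim V\leq d+\eta$. Suppose that $N_*(V,P_n)\gg h(P_n)$. Then either $(P_n)$ is $d$-special, or $h(P_n)\to\infty$ and $N_*(V_\infty,P_n)\gg h(P_n)$.
\end{lemma}
\begin{proof}
Suppose that $(P_n)$ is not $d$-special. Then $h(P_n)\to\infty$. If $\eta=1$, Lemma~\ref{lem:core}(a) gives the result at once. If $\eta=0$, it gives
$$N(V,P_n)\leq N(V_\infty,P_n)+Q_0N^{(1)}(V,P_n).$$
By Proposition~\ref{prop:ML}, the hypothesis of Proposition~\ref{prop:truncated} holds. So the last term is $o(h(P_n))$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $-1\leq d<\dim G$ and $\dim V\leq d+\eta$. If $N_*(V,P_n)\gg h(P_n)$, then $(P_n)$ is $(d+1)$-special.
\end{proposition}
\begin{proof}
We use induction on $d$, for all $G$ at once. If $d=-1$, then $V$ is finite. So $N_*(V,P_n)$ is bounded, hence so is $h(P_n)$ for almost all $n$, and the sequence is $0$-special.

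Let $d\geq0$, and assume that $(P_n)$ is not $d$-special. By Lemma~\ref{lem:dichotomy} and (iv), we have $h(P_n)\to\infty$ and $N_*(W,P_n)\gg h(P_n)$ for some reduced component $W$ of $V_\infty$. Apply Lemmas~\ref{lem:structure} and~\ref{lem:descent} to $W$. By Lemma~\ref{lem:structure}(a) and (i),
$$N_*(X\times Y,\pi(P_n)-\rho)\geq N_*(W,P_n)\gg h(P_n)\gg h(\pi(P_n)-\rho).$$
Dividing by $q^{e_n}$ and using (iii), we get $N_*(X\times Y,P'_n)\gg h(P'_n)$.

Put $d'=\dim Y+1-\eta$. By Lemma~\ref{lem:structure}(b), we have $0\leq d'\leq d$. The codimension of $Y$ is at least $2-\eta$, so also $d'<\dim B$. We claim that $(P'_n)$ is $d'$-special. If it is not, Lemma~\ref{lem:dichotomy} gives
$$N_*((X\times Y)_\infty,P'_n)\gg h(P'_n).$$
This core has dimension at most $(d'-1)+\eta$ by Lemma~\ref{lem:descent}(a). The induction hypothesis then shows that $(P'_n)$ is $d'$-special, a contradiction. By Lemma~\ref{lem:descent}(b), the sequence $(P_n)$ is $(d'+1)$-special.
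\end{proof}

There are only countably many Frobenius families of length $r$, since $k$ is countable. Enumerate them. If Theorem~\ref{thm:A} were false, we could choose $P_n$ outside the first $n$ families with $N_*(V,P_n)>\epsilon h(P_n)$. Each family would contain $P_n$ for only finitely many $n$. This contradicts Proposition~\ref{prop:main} with $d=r-1$, and proves the theorem. We make no further use of the ultrafilter.

\subsection{Proof of Corollary~\ref{cor:torus}}\label{subsec:torus}
Let $V$ be the scheme-theoretic closure in $X\times\Gm^r$ of the subscheme $f=g=0$ of the generic fibre. It has codimension at least two. Express generators of its ideal in terms of $f$ and $g$, and clear denominators. This shows that the sum in the corollary is at most $N(V,u)+O(1)$. By Theorem~\ref{thm:A}(a) and (ii), the points in question lie in finitely many Frobenius families of length $r$.

In each family $B$ is a torus, and some power $F^s$ raises coordinates to a power of $p$. We split the family according to the residues of the $e_j$ modulo $s$, and apply a non-trivial character of $B$. This gives relations of the required form. \qed

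\subsection{Proof of Corollary~\ref{cor:abelian}}
We apply the unit equation theorem of characteristic zero to the Frobenius exponents, a device also used in \cite{BN,CGSZ}. The theorem states that a homogeneous linear equation has only finitely many projective solutions in a finitely generated subgroup of $\mathbb C^*$ for which no proper subsum vanishes; see \cite{ESS}.

Since $h(nP)\ll n^2$, it suffices by Theorem~\ref{thm:A}(a) to show that a Frobenius family contains $nP$ for only finitely many $n$. Keep the notation of Definition~\ref{def:family}. The endomorphism $F$ acts semisimply on $\Lambda(B)\otimes\mathbb C$, with eigenvalues of absolute value $\sqrt q$. The class of $\pi(P)$ is non-zero. Applying an eigenfunctional that does not vanish on it, we find an eigenvalue $\alpha$ and constants $c_j\in\mathbb C$ such that each $n$ in question satisfies
$$n=c_0+\sum_jc_j\alpha^{e_j}=\bar c_0+\sum_j\bar c_j\bar\alpha^{e_j}.$$
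The numbers $\alpha$ and $\bar\alpha$ are multiplicatively independent. Otherwise $\alpha^{2m}=q^m$ for some $m\geq1$, and $B$ would have a supersingular elliptic factor by \cite[Theorem~2]{Tate}.

Suppose that infinitely many $n$ occur. Discard the terms with zero coefficient in
$$(c_0-\bar c_0)+\sum_jc_j\alpha^{e_j}-\sum_j\bar c_j\bar\alpha^{e_j}=0,$$
and partition the others into minimal vanishing subsums. After passing to an infinite subset, the partition is fixed, and so are the ratios of terms within each part. A part consisting only of terms $c_j\alpha^{e_j}$ contributes $0$ to $n$. If $c_j\alpha^{e_j}$ belongs to any other part, then either $\alpha^{e_j}$ or some $\alpha^{e_j}/\bar\alpha^{e_i}$ is fixed, and hence $e_j$ is fixed. So $n$ is fixed, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
\subsection{Notation and two lemmas}
Call a subset of $\N_0$ \emph{$\ell$-thin} if it is contained in finitely many sets of the form \eqref{eq:pset}, with $\ell$ in place of $r$.

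\begin{lemma}\label{lem:count}
An $\ell$-thin set has $O((\log T)^\ell)$ elements up to $T$.
\end{lemma}
\begin{proof}
After deleting vanishing subsums, we can write $n-c_0=\sum_{j\in J}c_jp^{e_j}$, where no non-empty subsum vanishes. If $J\neq\emptyset$, let $e$ be the largest of these $e_j$. It suffices to show that $|n-c_0|\gg p^e$. Suppose that $(n-c_0)/p^e\to0$ along a sequence. On a subsequence, $J$ is fixed and each $p^{e_j-e}$ is either constant or tends to $0$. The constant terms then form a vanishing subsum, a contradiction.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $\gamma\in\Gm^s(X)$ have coordinates that are multiplicatively independent modulo $k^*$. The set of $n\in\N_0$ for which $\gamma^n$ lies in a given Frobenius family of length $\ell$ is $\ell$-thin.
\end{lemma}
\begin{proof}
As in Subsection~\ref{subsec:torus}, each such $n$ satisfies $\gamma^{n\chi}\in k^*w_0\prod_{j=1}^\ell w_j^{p^{e_j}}$, with finitely many choices of $\chi\neq0$ and of the $w_j$. Take the order at a zero of $\gamma^\chi$ on $\bar X$.
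\end{proof}

\subsection{Reduction to a curve}
Enlarging $R$ only enlarges $\cN$. So we may assume that $R$ is a smooth $\bF_p$-domain with fraction field $L$, that the roots are units of $R$, and that $a(n)$ and $b(n)$ are $L$-linear combinations of sequences $\binom nl\alpha^n$, with $\alpha$ a root.

Let $\Delta$ consist of the elements of $L^*$ having a positive power in the group generated by the roots. Since $R$ is normal, $\Delta\subseteq R^*$, and so $\Delta$ is finitely generated by Roquette's theorem \cite{Roq}. Let $\gamma=(\gamma_1,\ldots,\gamma_r)$ be a basis of $\Delta$ modulo torsion. Choose $M$ divisible by the order of the torsion subgroup, and by a power of $p$ exceeding every $l$ that occurs. Fix $0\leq i<M$. Then
$$a(i+Mn)=f(\gamma^n),\qquad b(i+Mn)=g(\gamma^n)$$
for some $f,g\in L[y_1^{\pm1},\ldots,y_r^{\pm1}]$.

If $f$ is a multiple of $g$, alternative (a) holds. Assume that it is not, so that $f\neq0$. We shall show that the set of $n$ with $i+Mn\in\cN$ is $r$-thin. Together with Lemma~\ref{lem:count}, this gives (b). If $r=0$, then $g=0$ and the set is empty. So let $r\geq1$.

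Write $f=f_0f_1$ and $g=f_0g_1$ with $f_0\neq0$ and $f_1,g_1$ coprime. If $g=0$, we take $f_1=1$ and $g_1=0$. Otherwise $g_1$ has at least two terms. Every $n$ in our set satisfies
\begin{equation}\label{eq:cases}
f_0(\gamma^n)=0\quad\text{or}\quad f_1(\gamma^n)\in g_1(\gamma^n)R.
\end{equation}
After localizing $R$, the non-zero coefficients of $f_0,f_1,g_1$ are units. We may also assume that $f_1=g_1=0$ has codimension at least two in every fibre of $\Gm^r$ over $\Spec R$.

The forms $d\gamma_j/\gamma_j$ are linearly independent over $\bF_p$. Indeed, $d(\gamma^\chi)=0$ means that $\gamma^\chi$ has a $p$-th root in $L$. This root lies in $\Delta$, so $\chi\in p\Z^r$. Choose a $k$-point of $\Spec(R\otimes k)$ and a tangent vector there on which none of the $p^r-1$ non-zero $\bF_p$-combinations of these forms vanishes. Let $X$ be a smooth connected affine curve, locally closed in $\Spec(R\otimes k)$, through this point and with this tangent direction.

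The restrictions of the $\gamma_j$ to $X$ are multiplicatively independent modulo $k^*$. Otherwise $\gamma^\chi$ would be constant on $X$ for a primitive vector $\chi$, contrary to the choice of tangent vector. Applying the homomorphism $R\to\cO(X)$ to \eqref{eq:cases}, we may now replace $R$ by $\cO(X)$. The subscheme $V=\{f_1=g_1=0\}$ of $X\times\Gm^r$ has codimension at least two, and $h(\gamma^n)\ll n$.

\subsection{End of the proof}
The solutions of $f_0(\gamma^n)=0$ form an $r$-thin set, by Theorem~\ref{thm:A}(b) and Lemma~\ref{lem:thin}. If $g_1=0$, the second condition in \eqref{eq:cases} never holds. So write $g_1=\sum_{\chi\in A}b_\chi y^\chi$, with $b_\chi\in\cO(X)^*$ and $|A|\geq2$. We first show that $g_1(\gamma^n)$ has many zeros on $X$.

Put $S=\bar X\setminus X$ and $\mu_v=\min_{\chi\in A}\ord_v(\gamma^\chi)$ for $v\in S$. The divisors of the $\gamma^\chi$ are distinct, have degree zero, and are supported on $S$. Hence
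\begin{equation}\label{eq:mu}
\sum_{v\in S}\mu_v\leq-1.
\end{equation}
Put $\delta=1/(2|S|)$. We claim that, outside an $r$-thin set,
\begin{equation}\label{eq:growth}
\ord_vg_1(\gamma^n)\leq(\mu_v+\delta)n\quad\text{for every }v\in S.
\end{equation}

Fix $v$. Let $A_v\subseteq A$ be the set where the minimum $\mu_v$ is attained, choose $\chi_v\in A_v$, and put $g_v=\sum_{\chi\in A_v}b_\chi y^{\chi-\chi_v}$. The terms of $g_1(\gamma^n)$ with $\chi\notin A_v$ have order at least $(\mu_v+1)n-O(1)$. So it suffices to prove that $\ord_vg_v(\gamma^n)\leq\delta n$ outside an $r$-thin set.

This is clear if $|A_v|=1$. Otherwise, $g_v$ is a non-zero Laurent polynomial on the non-trivial quotient torus $G_v$ with character group $\{\chi\in\Z^r:\ord_v(\gamma^\chi)=0\}$. The image of $\gamma$ in $G_v$ is regular on the curve $X\cup\{v\}$. Apply Theorem~\ref{thm:A}(b) to this curve, the point $v$, and the closure of the hypersurface $g_v=0$. The multiplicity at $v$ is $\ord_vg_v(\gamma^n)+O(1)$, so Lemma~\ref{lem:thin} proves the claim.

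Now let $n\geq1$ satisfy \eqref{eq:growth} and the second condition in \eqref{eq:cases}. Then $g_1(\gamma^n)$ is non-zero and divides $f_1(\gamma^n)$ in $\cO(X)$. By \eqref{eq:mu} and \eqref{eq:growth},
$$N(V,\gamma^n)=\sum_{x\in X}\ord_xg_1(\gamma^n)=-\sum_{v\in S}\ord_vg_1(\gamma^n)\geq n/2.$$
By Theorem~\ref{thm:A}(a) and Lemma~\ref{lem:thin}, these $n$ form an $r$-thin set. This proves Theorem~\ref{thm:B}. \qed

\begin{thebibliography}{CGSZ21}
\bibitem[AV92]{AV} D.~Abramovich and J.~F. Voloch, \emph{Toward a proof of the Mordell--Lang conjecture in characteristic $p$}, Int. Math. Res. Not. (1992), 103--115.
\bibitem[BN15]{BN} J.~P. Bell and K.~D. Nguyen, \emph{Some finiteness results on monogenic orders in positive characteristic}, arXiv preprint, 2015.
\bibitem[BCZ03]{BCZ} Y.~Bugeaud, P.~Corvaja, and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.
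\bibitem[CGSZ18]{CGSZ} P.~Corvaja, D.~Ghioca, T.~Scanlon, and U.~Zannier, \emph{The dynamical Mordell--Lang conjecture for endomorphisms of semiabelian varieties defined over fields of positive characteristic}, arXiv:1802.05309.
\bibitem[CZ02]{CZ02} P.~Corvaja and U.~Zannier, \emph{Finiteness of integral values for the ratio of two linear recurrences}, Invent. Math. \textbf{149} (2002), 431--451.
\bibitem[CZ05]{CZ05} P.~Corvaja and U.~Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.
\bibitem[CZ08]{CZ08} P.~Corvaja and U.~Zannier, \emph{Some cases of Vojta's conjecture on integral points over function fields}, J. Algebraic Geom. \textbf{17} (2008), 295--333.
\bibitem[CZ13]{CZ13} P.~Corvaja and U.~Zannier, \emph{Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. \textbf{15} (2013), 1927--1942.
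\bibitem[Der07]{Derksen} H.~Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. \textbf{168} (2007), 175--224.
\bibitem[DM12]{DM} H.~Derksen and D.~Masser, \emph{Linear equations over multiplicative groups, recurrences, and mixing I}, Proc. Lond. Math. Soc. \textbf{104} (2012), 1045--1083.
\bibitem[Dim13]{Dim} V.~Dimitrov, \emph{A note on a generalization of the Hadamard quotient theorem}, arXiv:1309.1920.
\bibitem[ESS02]{ESS} J.-H. Evertse, H.~P. Schlickewei, and W.~M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. \textbf{155} (2002), 807--836.
\bibitem[Gao26]{Gao} G.~Gao, \emph{GCD and ABC inequalities for abelian varieties over function fields}, arXiv:2610.20379.
\bibitem[GHT17]{GHT} D.~Ghioca, L.-C. Hsia, and T.~J. Tucker, \emph{On a variant of the Ailon--Rudnick theorem in finite characteristic}, New York J. Math. \textbf{23} (2017), 213--225.
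\bibitem[GSW20]{GSW} J.~Guo, C.-L. Sun, and J.~T.-Y. Wang, \emph{On Pisot's $d$-th root conjecture for function fields and related GCD estimates}, arXiv:2010.01896.
\bibitem[Hru96]{Hru} E.~Hrushovski, \emph{The Mordell--Lang conjecture for function fields}, J. Amer. Math. Soc. \textbf{9} (1996), 667--690.
\bibitem[Lev19]{Levin} A.~Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.
\bibitem[MS04]{MS} R.~Moosa and T.~Scanlon, \emph{$F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. \textbf{126} (2004), 473--522.
\bibitem[NWY08]{NWY} J.~Noguchi, J.~Winkelmann, and K.~Yamanoi, \emph{The second main theorem for holomorphic curves into semi-abelian varieties II}, Forum Math. \textbf{20} (2008), 469--503.
\bibitem[vdP88]{vdP} A.~J. van der Poorten, \emph{Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles}, C. R. Acad. Sci. Paris \textbf{306} (1988), 97--102.
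\bibitem[Roq57]{Roq} P.~Roquette, \emph{Einheiten und Divisorklassen in endlich erzeugbaren K\"orpern}, Jber. Deutsch. Math.-Verein. \textbf{60} (1957), 1--21.
\bibitem[Sil04a]{Sil04a} J.~H. Silverman, \emph{Common divisors of $a^n-1$ and $b^n-1$ over function fields}, New York J. Math. \textbf{10} (2004), 37--43.
\bibitem[Sil04b]{Sil04b} J.~H. Silverman, \emph{Common divisors of elliptic divisibility sequences over function fields}, Manuscripta Math. \textbf{114} (2004), 431--446.
\bibitem[Sil05]{Sil05} J.~H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.
\bibitem[Tat66]{Tate} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.
\end{thebibliography}

\end{document}
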